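# A short proof of smoothing and uniqueness for diffusion-dominated aggregation equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lisini and Mainini proved that, for $m>2-2/d$, the JKO scheme for the Keller–Segel equation with porous medium diffusion converges to a unique gradient flow from any measure with finite second moment. The flow satisfies the energy identity and the sharp $L^\infty$ smoothing estimate. We give a short proof of the whole theorem. The main step is the sharp $L^\infty$ estimate for the scheme itself. It follows from Nash's inequality and one differential inequality in the truncation level, without iteration.

## 1. Introduction

### 1.1. The theorem

Fix $d\ge2$, $\alpha\ge0$, $\chi>0$, $M>0$ and $m>2-2/d$. Let $B$ be the fundamental solution of $-\Delta+\alpha$ on $\mathbb R^d$: the Bessel kernel if $\alpha>0$ and the Newtonian kernel if $\alpha=0$. We study
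$$\partial_tu=\Delta u^m-\chi\operatorname{div}(u\nabla v),\qquad v=B*u .$$

Let $\mathcal P_2$ be the set of nonnegative measures of mass $M$ with finite second moment, equipped with the quadratic Wasserstein distance $W$. For $\rho\in\mathcal P_2\cap L^m$ put
$$F(\rho)=\frac1{m-1}\int\rho^m,\qquad \mathcal B(\rho)=\frac12\int\rho\,B*\rho,\qquad E=F-\chi\mathcal B .$$
Put $F=E=+\infty$ on the rest of $\mathcal P_2$. A *JKO sequence* with step $\tau>0$ is a sequence in $\mathcal P_2$ such that
$$u^k_\tau\in\operatorname*{argmin}_{\rho\in\mathcal P_2}\Big\{E(\rho)+\frac1{2\tau}W^2(\rho,u_\tau^{k-1})\Big\},\qquad k\ge1 .$$
We write $u_\tau(t)=u_\tau^{\lceil t/\tau\rceil}$ and $v_\tau=B*u_\tau$. Let $\Gamma_s$ be the heat kernel, and set
$$\beta=\frac d{2+d(m-1)},\qquad b_\infty=(\chi M^{2/d})^{\frac d{2+d(m-2)}},\qquad b(t)=\max\big\{(M^{2/d}/t)^\beta,\ b_\infty\big\}.$$
The hypothesis on $m$ says exactly that $0<\beta<1$.

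**Theorem 1** (Lisini–Mainini [LM, Theorem 1.2]). *Let $u_0\in\mathcal P_2$. Start the scheme from $u^0_\tau=\Gamma_{\varpi(\tau)}*u_0$, where $\varpi(\tau)=-1/\log\min\{\tau,1/2\}$.*

**(I)** *JKO sequences exist for every $\tau>0$. Every such sequence satisfies $(u^k_\tau)^q\in H^1$ and $\nabla B*u^k_\tau\in W^{1,p}$ for all $k\ge0$, $q\ge m/2$ and $\frac d{d-1}<p<\infty$.*

**(II)** *There is a unique $u\in C([0,\infty);\mathcal P_2)$ such that, for every choice of minimizers and every $t\ge0$, $u_\tau(t)\to u(t)$ narrowly as $\tau\to0$. For $1\le p<\infty$ and $q\ge m/2$,*
$$u\in AC^2_{\rm loc}((0,\infty);\mathcal P_2)\cap C((0,\infty);L^p),$$
$$u^q\in L^2_{\rm loc}((0,\infty);H^1),\qquad v:=B*u\in C((0,\infty);W^{2,p}_{\rm loc}).$$

**(III)** *For $1\le p,q<\infty$, $u_\tau(t)\rightharpoonup u(t)$ weakly in $L^p$ for every $t>0$, and $u_\tau\to u$ in $L^p_{\rm loc}((0,\infty);L^q)$. Also $\nabla v_\tau\to\nabla v$ in $L^p_{\rm loc}((0,\infty);L^q)$ for $1\le p<\infty$ and $\frac d{d-1}<q\le\infty$.*

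**(IV)** *With $j=\nabla u^m-\chi u\nabla v$, we have $\iint(u\,\partial_t\varphi-j\cdot\nabla\varphi)=0$ for all $\varphi\in C_c^\infty((0,\infty)\times\mathbb R^d)$.*

**(V)** *The function $E(u(t))$ is locally absolutely continuous on $(0,\infty)$, and*
$$E(u(t_2))+\int_{t_1}^{t_2}\!\!\int\Big|\frac ju\Big|^2u\,dx\,dt=E(u(t_1))\qquad\text{for all }t_2>t_1\ge0 .$$

**(VI)** *There is $C=C(d,m)$ such that $\|u(t)\|_\infty\le Cb(t)$ for all $t>0$. If $u_0\in L^\infty$, then also $\|u(t)\|_\infty\le C\max\{\|u_0\|_\infty,b_\infty\}$.*

Part (VI) is the estimate of [LM], with the dependence on $\chi$ made explicit. The companion result of [LM] for the critical exponent $m=2-2/d$ is a separate theorem and is not treated here.

### 1.2. Previous work

Before [LM], uniqueness was known for bounded solutions [CLM], and smoothing was known with non-optimal rates [BLZ]. Bounds in $L^\infty$ for Keller–Segel JKO schemes with bounded data are in [CS, DS, E]. Coudreuse [C] proved an Aronson–Bénilan estimate, and hence local $L^\infty$ bounds, for the scheme with $\chi=0$ and $d\le2$. An Aronson–Bénilan approach to the continuous equation at the critical exponent is in [EFS].

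To our knowledge, the only proof of Theorem 1 is that of [LM]. It has four stages.

1. Discrete $L^p$ estimates are derived by differentiating $E$ along auxiliary nonlinear diffusions and bootstrapping in $p$.
2. The limit is taken using fractional Sobolev estimates, the Rossi–Savaré compactness theorem and De Giorgi's interpolants.
3. The limit is bounded by a Moser–Alikakos iteration, with $2^j$ alternatives to control at stage $j$.
4. Uniqueness and the energy identity are deduced from the evolution variational inequalities and the $\omega$-convexity of [CLM].

### 1.3. What is new

Our proof uses none of these devices. It rests on the following estimate, which is stronger than (VI) and appears to be new.

**Theorem 2.** *There is $C=C(d,m)$ such that every JKO sequence, with any $\tau>0$ and any $u^0_\tau\in\mathcal P_2$, satisfies*
$$\|u^k_\tau\|_\infty\le C\,b(k\tau)\qquad(k\ge1).$$
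*If $u^0_\tau\in L^\infty$, then also $\|u^k_\tau\|_\infty\le C\max\{\|u^0_\tau\|_\infty,b_\infty\}$.*

There are two ideas.

* Spreading part of a minimizer with the heat kernel gives a mean value inequality. This shows directly that the minimizer is bounded (§3).
* At the step where a rescaled truncated $L^2$ norm is largest, an integrated form of the Aronson–Bénilan inequality [AB] holds. This reduces the parabolic estimate to an elliptic one (§4).

Once the scheme is bounded, the remaining assertions have direct proofs (§§5–7). We prove (II)–(VI) for *any* starting measures with $W(u^0_\tau,u_0)\to0$, including $u^0_\tau=u_0$.

Several ingredients are borrowed. Truncation goes back to De Giorgi and Stampacchia. Testing a JKO step against a displacement convex entropy is the idea of [MMS], used here without auxiliary flows, as in [DS]. The uniqueness argument is that of Yudovich [Y], in the transport form of Loeper [L] and Hauray [H]. The observation that an integrable smoothing rate gives uniqueness for measure data is from [LM].

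## 2. Standard tools

We use Nash's inequality [N],
$$\|w\|_2^{2+4/d}\le C_d\|\nabla w\|_2^2\,\|w\|_1^{4/d}\qquad(w\in H^1\cap L^1),$$
and the following textbook facts.

### 2.1. The kernel

Since $\partial_s(e^{-\alpha s}\Gamma_s*B)=-e^{-\alpha s}\Gamma_s$, for each $s>0$ we have
$$B=G_s+H_s,\qquad G_s=\int_0^se^{-\alpha t}\Gamma_t\,dt,\qquad H_s=e^{-\alpha s}\Gamma_s*B\le\Gamma_s*B. \tag{1}$$
The last inequality holds because $B\ge0$ when $\alpha>0$. The formula $\nabla H_s=\int_s^\infty e^{-\alpha t}\nabla\Gamma_t\,dt$ shows that $H_s$ is Lipschitz and radially decreasing, hence bounded above. With $s=0$ it gives
$$|\nabla B(x)|\le C|x|^{1-d},\qquad|D^2B(x)|\le C|x|^{-d}. \tag{2}$$

Young's inequality, after splitting $\nabla B$ at $|x|=1$, and the Calderón–Zygmund inequality give
$$\|\nabla B*f\|_q\le C(\|f\|_1+\|f\|_{2d}),\qquad\|\nabla(\nabla B*f)\|_p\le C\|f\|_p \tag{3}$$
for $\frac d{d-1}<q\le\infty$ and $1<p<\infty$. In particular, if $\rho\in\mathcal P_2$ is bounded, then $v=B*\rho$ is $C^1$ and $\|\nabla v\|_\infty\le C(M+\|\rho\|_\infty)$. Moreover $\Delta v$ is bounded and $-\Delta v\le\rho$.

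### 2.2. Optimal transport

Our reference is [AGS]; normalizing the mass to $M$ changes nothing. The distance $W$ is narrowly lower semicontinuous, and $W$-bounded sets are narrowly relatively compact. By Brenier's theorem, optimal transport from a density $\rho$ is given by a map, and a map in $L^2(\rho)$ is optimal exactly when it is the gradient of a convex function. If the target is also a density, the inverse map is optimal. We write $I$ for the identity map.

Call $\rho\in\mathcal P_2$ *regular* if it is a bounded density and $\nabla\rho^m=\rho\,\zeta$ in distributions for some $\zeta\in L^2(\rho)$. Then $\rho^m\in W^{1,1}\cap H^1$.

We use three entropies $\mathcal U(\rho)=\int U(\rho)$, with pressures $P(z)=zU'(z)-U(z)$. Here $K>0$.

| $U(z)$ | $P(z)$ |
|---|---|
| $z^m/(m-1)$ | $z^m$ |
| $(z-K)_+^2$ | $(z^2-K^2)_+$ |
| $z\log\max\{z,K\}+\min\{z,K\}$ | $(z-K)_+$ |

Each $U$ is convex, $C^1$ on $[0,\infty)$, superlinear and doubling, with $U(0)=0$. Each satisfies McCann's condition [Mc], because $P(z)/z$ is nonnegative and nondecreasing. Each $P$ is a locally Lipschitz function of $z^m$. Hence, for regular $\rho$,
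$$P(\rho)\in W^{1,1}\cap H^1,\qquad|\nabla P(\rho)|\le C\rho|\zeta|,\qquad\int\nabla P(\rho)\cdot x=-d\int P(\rho). \tag{4}$$

**(T1) Displacement convexity** [AGS, Theorem 10.4.6 and §10.1.1]. If $\rho$ is regular and $S$ is the optimal map from $\rho$ to a bounded density $\sigma\in\mathcal P_2$, then
$$\int\nabla P(\rho)\cdot(S-I)\,dx\le\mathcal U(\sigma)-\mathcal U(\rho).$$

**(T2) Calculus along curves.** Let $\rho(t)\in\mathcal P_2$ be a narrowly continuous curve of regular densities for a.e. $t$ in a compact interval, with $\rho(t)$ uniformly bounded. Suppose that $\partial_t\rho=\operatorname{div}(\rho\xi)$ in distributions and that $\iint(|\xi|^2+|\zeta|^2)\rho<\infty$.

* (a) The curve belongs to $AC^2$ [AGS, Theorem 8.3.1].
* (b) The function $F(\rho(t))$ is absolutely continuous, with derivative $-\int\zeta\cdot\xi\,\rho$ a.e. [AGS, §10.1.2, chain rule, and Theorem 10.4.6].
* (c) Let $(\bar\rho,\bar\xi)$ be a second such curve, and let $S$ be the optimal map from $\rho(t)$ to $\bar\rho(t)$. Then for a.e. $t$,
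$$\frac12\frac d{dt}W^2(\rho,\bar\rho)\le\int(S-I)\cdot(\xi-\bar\xi\circ S)\,\rho .$$

For (c), see [AGS, Proposition 8.4.6, Theorem 8.4.7 and Remark 8.4.8]; for two curves one uses the coupling $(I-h\xi,\,S-h\bar\xi\circ S)_\#\rho$. In [AGS] velocities are projected onto the tangent space. This does not change the integrals above, since $\zeta$, $S-I$ and $S^{-1}-I$ are tangent.

## 3. One step of the scheme

Put $r=\max\{1,\frac1{m-1}\}$. The hypothesis on $m$ gives $\frac d2(1-\frac1r)<1$. Together with Jensen's inequality, this yields
$$\|G_s\|_r\le\int_0^s\|\Gamma_t\|_r\,dt\xrightarrow[s\to0]{}0,\qquad\qquad(G_s*\rho)^r\le M^{r-1}\,G_s^r*\rho. \tag{5}$$

**Lemma 3.** *The energy $E$ is bounded below, and it is narrowly lower semicontinuous on $W$-bounded sets. Consequently JKO sequences exist from every starting measure.*

*Proof.* Let $p=1+1/r\in(1,m]$. Its conjugate exponent is $rp$. By Hölder's inequality, (5) and Young's inequality,
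$$\int\rho\,G_s*\rho\le\|\rho\|_p\,\|(G_s*\rho)^r\|_p^{1/r}\le M^{1-1/r}\|G_s\|_r\int\rho^p .$$
Also $\int\rho^p\le M+\int\rho^m$. Thus the integral defining $\mathcal B$ converges absolutely on $\mathcal P_2\cap L^m$. Moreover, for each $\varepsilon\in(0,1)$ there is $s>0$ such that
$$(1-\varepsilon)F(\rho)-\varepsilon\le E(\rho)+\frac\chi2\int\rho\,H_s*\rho\le F(\rho).$$

The $H_s$ term is bounded above, so $E$ is bounded below. That term is narrowly continuous on $W$-bounded sets because $H_s$ is Lipschitz, and $F$ is narrowly lower semicontinuous. So if $\rho_n\to\rho$ narrowly in such a set, then $\liminf E(\rho_n)$ is $+\infty$ when $F(\rho)=\infty$, and is at least $E(\rho)-\varepsilon F(\rho)-\varepsilon$ otherwise. Let $\varepsilon\to0$. Existence follows by the direct method. ∎

**Lemma 4.** *Let $g\in\mathcal P_2$, let $\rho$ minimize $E+W^2(\cdot,g)/2\tau$, and let $T$ be the optimal map from $\rho$ to $g$. Then $\rho$ is regular and, with $v=B*\rho$,*
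$$\xi:=\frac{T-I}\tau=\zeta-\chi\nabla v\qquad\rho\text{-a.e.} \tag{6}$$

*Proof. Boundedness.* Let $D$ be a Borel set and $w=\rho1_D$. For $0<\varepsilon<1$ consider the competitor
$$\rho_\varepsilon=\rho+\varepsilon(\Gamma_s*w-w).$$
Couple it with $g$ by sending to $T(x)$ all the mass that started at $x$. Since $\Gamma_s$ has mean zero and second moment $2ds$,
$$W^2(\rho_\varepsilon,g)\le W^2(\rho,g)+2ds\,\varepsilon\int w .$$
Let $h=\frac m{m-1}\rho^{m-1}\in L^{m/(m-1)}$. The functional $F$ is differentiable on $L^m$, and $\mathcal B$ is quadratic. Minimality therefore gives, as $\varepsilon\to0$,
$$0\le\int w\Big(\Gamma_s*h-h+\chi(v-\Gamma_s*v)+\frac{d\,s}\tau\Big).$$
By (1), $v-\Gamma_s*v\le G_s*\rho$. Since $D$ is arbitrary,
$$h\le\Gamma_s*h+\frac{d\,s}\tau+\chi\,G_s*\rho$$
a.e. on $\{\rho>0\}$. The same inequality is trivial on $\{\rho=0\}$.

Now $\Gamma_s*h$ is bounded and $\rho^{1/r}\le1+h$. Raising to the power $r$ and using (5), we find a finite constant $c=c(s)>0$ such that
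$$\rho\le c+\kappa*\rho,\qquad\kappa=(2\chi)^rM^{r-1}G_s^r .$$
Choose $s$ so small that $\|\kappa\|_1\le\frac12$. Then $(\rho-2c)_+\le\kappa*(\rho-2c)_+$. Integrating gives $(\rho-2c)_+=0$.

*The equation.* We use the variation of [JKO]. For $\eta\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ and small $|\varepsilon|$, the cost of $(I+\varepsilon\eta)_\#\rho$ is at most
$$\int\frac{\rho^m\det(\mathrm{Id}+\varepsilon D\eta)^{1-m}}{m-1}-\frac\chi2\iint B\big(x-y+\varepsilon(\eta(x)-\eta(y))\big)\rho(x)\rho(y)+\frac1{2\tau}\int|I+\varepsilon\eta-T|^2\rho,$$
with equality at $\varepsilon=0$. By (2) and the boundedness of $\rho$, we may differentiate under the integral signs. The derivative vanishes at $0$, so
$$\int\rho^m\operatorname{div}\eta+\int(\chi\nabla v+\xi)\cdot\eta\,\rho=0 .$$
Thus $\nabla\rho^m=\rho(\chi\nabla v+\xi)$, and $\chi\nabla v+\xi\in L^2(\rho)$. ∎

**Lemma 5.** *In the setting of Lemma 4, each of the three entropies satisfies*
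$$\tau\int\nabla P(\rho)\cdot\xi\le\mathcal U(g)-\mathcal U(\rho)\quad\text{if $g$ is bounded}, \tag{7}$$
$$\tau\int\nabla P(\rho)\cdot\xi\le d\int P(\rho), \tag{8}$$
$$\int\nabla P(\rho)\cdot\zeta\le\int\nabla P(\rho)\cdot\xi+\chi\int\rho P(\rho). \tag{9}$$

*Proof.* Inequality (7) is (T1). Inequality (9) follows from (6), integration by parts and $-\Delta v\le\rho$.

For (8), let $\lambda>0$. The map $I+\lambda T$ is optimal. It does not decrease distances, because $T$ is monotone. Hence $\sigma=(I+\lambda T)_\#\rho$ has density at most $\|\rho\|_\infty$, and $\mathcal U(\sigma)$ is bounded independently of $\lambda$. By (T1), $\lambda\int\nabla P(\rho)\cdot T$ is bounded above as $\lambda\to\infty$. So $\int\nabla P(\rho)\cdot T\le0$, and (4) gives (8). ∎

From now on we write $\rho_k=u^k_\tau$ and $t_k=k\tau$. For $k\ge1$, the objects of Lemma 4 for the step from $\rho_{k-1}$ to $\rho_k$ are denoted by $T_k,\xi_k,\zeta_k,v_k$.

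## 4. Proof of Theorem 2

In this section constants depend only on $d$ and $m$. Fix $n\ge1$ and set
$$b_k=b(t_k),\qquad A=\max_{1\le k\le n}\frac{\|\rho_k\|_\infty}{b_k}.$$
By Lemma 4, $A$ is finite. We must bound it, and we may assume $A\ge2$. For $A/2\le a<A$ define
$$y_k(a)=\frac1{b_k}\int(\rho_k-ab_k)_+^2,\qquad Y(a)=\max_{1\le k\le n}y_k(a).$$
Each $y_k$ is $C^1$, with $y_k'(a)=-2\int(\rho_k-ab_k)_+$. Hence $Y$ is Lipschitz. By the definition of $A$, we have $0<Y\le AM$.

Fix $a\in(A/2,A)$ at which $Y$ is differentiable, and choose $k$ with $y_k(a)=Y(a)$. Then $Y'(a)=y_k'(a)$. With $K=ab_k$ and $w=(\rho_k-K)_+\in H^1\cap L^1$, this means
$$\|w\|_2^2=b_kY(a),\qquad2\|w\|_1=-Y'(a). \tag{10}$$
We use the entropy $U(z)=(z-K)_+^2$, whose pressure is $P(z)=(z^2-K^2)_+$.

**Step 1: an Aronson–Bénilan inequality at the maximizing index.** We claim that
$$\int\nabla P(\rho_k)\cdot\xi_k\le\frac d{t_k}\int P(\rho_k). \tag{11}$$
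For $k=1$ this is (8). For $k\ge2$ define $\lambda$ by $\lambda^d=b_{k-1}/b_k$. Since $b(t)$ is nonincreasing and $tb(t)$ is nondecreasing,
$$1\le\lambda\le\lambda^d\le\frac k{k-1}.$$
The optimal map $\lambda T_k$ sends $\rho_k$ to $\sigma=\lambda^{-d}\rho_{k-1}(\cdot/\lambda)$. By the choice of $k$,
$$\mathcal U(\sigma)=\lambda^{-d}\int(\rho_{k-1}-ab_{k-1})_+^2=b_k\,y_{k-1}(a)\le b_k\,y_k(a)=\mathcal U(\rho_k).$$
So (T1) gives $\int\nabla P(\rho_k)\cdot(\lambda T_k-I)\le0$. Substitute $T_k=I+\tau\xi_k$ and use (4) to obtain
$$\tau\int\nabla P(\rho_k)\cdot\xi_k\le d\Big(1-\frac1\lambda\Big)\int P(\rho_k)\le\frac dk\int P(\rho_k).$$
This is (11).

**Step 2: an elliptic estimate.** We have $\nabla P(\rho_k)\cdot\zeta_k=2m\rho_k^{m-1}|\nabla w|^2$. On $\{w>0\}$ we have $Ab_k/2\le\rho_k\le Ab_k$ and $P(\rho_k)\le2Ab_kw$. Therefore (9) and (11) give
$$(Ab_k)^{m-1}\|\nabla w\|_2^2\le C\Big(\frac1{t_k}+\chi Ab_k\Big)Ab_k\|w\|_1 .$$
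By the definition of $b$, both $1/t_k$ and $\chi b_k$ are at most $M^{-2/d}b_k^{m-1+2/d}$. Hence
$$\|\nabla w\|_2^2\le CM^{-2/d}A^{3-m}b_k^{1+2/d}\|w\|_1 .$$

**Step 3: integration in the level.** Insert the last estimate and (10) in Nash's inequality. The powers of $b_k$ cancel, and we are left with
$$Y^{d+2}\le CM^{-2}A^{d(3-m)}(-Y')^{d+4}.$$
This inequality no longer involves $k$. It says that
$$-\frac d{da}Y^{\frac2{d+4}}\ge c\,\big(M^2A^{d(m-3)}\big)^{\frac1{d+4}}\qquad\text{for a.e. }a\in(A/2,A).$$
Integrate over $(A/2,A)$, use $Y\le AM$, and raise to the power $d+4$:
$$A^{d+4}M^2A^{d(m-3)}\le C(AM)^2,\qquad\text{that is,}\qquad A^{2+d(m-2)}\le C .$$
Since $2+d(m-2)>0$, this bounds $A$ independently of $n$.

**Bounded data.** Repeat the argument with the constant sequence $b_k=\max\{\|\rho_0\|_\infty,b_\infty\}$. Now $\mathcal U(\rho_0)=0$, because $a\ge1$. So $\mathcal U(\rho_{k-1})\le\mathcal U(\rho_k)$ at the maximizing index, even if $k=1$. By (7), inequality (11) holds with right side $0$. Steps 2 and 3 then apply without the term $1/t_k$. ∎

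## 5. Compactness of the scheme

From now on we allow any starting measures with $W(u^0_\tau,u_0)\to0$. This covers Theorem 1, since $W^2(\Gamma_s*u_0,u_0)\le2dMs$. Fix $J=[\delta,t_*]\subset(0,\infty)$. Constants may depend on the data and on $J$, but not on $\tau$ once $\tau$ is small.

### 5.1. Equicontinuity up to time zero

Consider indices $k\ge1$ with $t_k\le t_*+1$. By Theorem 2, $\|\rho_k\|_\infty+\|\nabla v_k\|_\infty\le Ct_k^{-\beta}$. Put $F_k=F(\rho_k)$ for $k\ge1$, and *define* $F_0=F_1+d\int\rho_1^m$. Then
$$0\le F_{k-1}\le Ct_k^{-(m-1)\beta}.$$
By (6), $|\xi_k|^2\le2\zeta_k\cdot\xi_k+\chi^2|\nabla v_k|^2$. Take $P(z)=z^m$ in (8) if $k=1$, and in (7) if $k\ge2$. This gives
$$\tau\int|\xi_k|^2\rho_k\le2(F_{k-1}-F_k)+C\tau t_k^{-2\beta}.$$

Both $\beta$ and $(m-1)\beta$ are less than $1$. Fix $\gamma<1$ larger than both. Multiply by $t_k^\gamma$ and sum by parts, using $t_k^\gamma-t_{k-1}^\gamma\le\tau t_k^{\gamma-1}$:
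$$\sum_k\tau\,t_k^\gamma\int|\xi_k|^2\rho_k\le C\sum_k\tau\big(t_k^{\gamma-1-(m-1)\beta}+t_k^{\gamma-2\beta}\big)\le C. \tag{12}$$
The last bound holds because both exponents exceed $-1$. Since $W^2(\rho_k,\rho_{k-1})=\tau^2\int|\xi_k|^2\rho_k$, the Cauchy–Schwarz inequality gives
$$W(\rho_l,\rho_n)\le C\Big(\sum_{k=l+1}^n\tau t_k^{-\gamma}\Big)^{1/2}\le C(t_n-t_l)^{\frac{1-\gamma}2}\qquad(0\le t_l\le t_n\le t_*+1). \tag{13}$$
In particular, the second moments are bounded.

### 5.2. Gradient bounds and proof of (I)

Take the third entropy, with $K\le1$. By (9),
$$\frac4m\big\|\nabla(\rho_k^{m/2}-K^{m/2})_+\big\|_2^2=\int\nabla P(\rho_k)\cdot\zeta_k\le\int\nabla P(\rho_k)\cdot\xi_k+\chi M\|\rho_k\|_\infty . \tag{14}$$
By (8), the integral on the right is at most $dM/\tau$. Letting $K\to0$ shows that $\rho_k^{m/2}\in H^1$ for every $\tau>0$ and $k\ge1$.

The density $\rho_0=\Gamma_s*u_0$ is bounded. It satisfies $\sqrt{\rho_0}\in H^1$, because the Cauchy–Schwarz inequality gives $|\nabla\rho_0|^2/\rho_0\le(|\nabla\Gamma_s|^2/\Gamma_s)*u_0\in L^1$.

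Powers $\ge1$ of bounded nonnegative $H^1$ functions belong to $H^1$. Together with (3) and Lemma 3, this proves **(I)**.

For a bound uniform in $\tau$, use (7) in (14) instead of (8). Multiply by $\tau$ and sum over $\lceil\delta/\tau\rceil\le k\le\lceil t_*/\tau\rceil$. The entropies telescope. The two end terms are bounded uniformly in $K$ and $\tau$, by Theorem 2, the moment bound and
$$-z|x|^2-e^{-|x|^2}\le z\log z\le U(z)\le z+z^2 .$$
Letting $K\to0$ and using Theorem 2 again, we obtain
$$\int_J\|u_\tau^q\|_{H^1}^2\,dt\le C_q\qquad(q\ge m/2). \tag{15}$$

### 5.3. Passage to the limit

By (13) and the Arzelà–Ascoli argument [AGS, Proposition 3.3.1], every sequence $\tau\to0$ has a subsequence along which $u_\tau(t)\to u(t)$ narrowly for all $t\ge0$. The limit is locally Hölder continuous from $[0,\infty)$ to $\mathcal P_2$, and $u(0)=u_0$.

Theorem 2 gives $\|u_\tau(t)\|_\infty\le Cb(t)$, and the same bound holds for $u$. Boundedness and tightness imply that $u_\tau(t)\rightharpoonup u(t)$ in $L^p$ for $t>0$ and $1\le p<\infty$.

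*Strong convergence.* Let $Q=J\times\mathbb R^d$. Since $|z-z'|^m\le|z^m-z'^m|$ for $z,z'\ge0$, estimate (15) gives
$$\iint_Q|u_\tau(t,x-y)-u_\tau(t,x)|^{2m}\,dx\,dt\le|y|^2\iint_Q|\nabla u_\tau^m|^2\le C|y|^2 .$$
By Jensen's inequality, $\|\Gamma_s*u_\tau-u_\tau\|_{L^{2m}(Q)}^{2m}\le Cs$.

For fixed $s$, narrow convergence gives $\Gamma_s*u_\tau\to\Gamma_s*u$ pointwise. The masses are equal, so Scheffé's lemma gives convergence in $L^1(Q)$, and boundedness gives it in $L^{2m}(Q)$. Letting $s\to0$, we conclude that $u_\tau\to u$ in $L^{2m}(Q)$. By Scheffé's lemma again, $u_\tau\to u$ in $L^1(Q)$.

Interpolation with the bound in $L^\infty(J;L^1\cap L^\infty)$ gives convergence in $L^p(J;L^q)$ for all $1\le p,q<\infty$. Then (3) gives the convergence of $\nabla v_\tau$. Thus (III) holds along the subsequence. By (15), also $u_\tau^q\rightharpoonup u^q$ in $L^2(J;H^1)$ for $q\ge m/2$.

*The equation.* Let $\xi_\tau(t)=\xi_{\lceil t/\tau\rceil}$. By (6) and the convergences just proved,
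$$u_\tau\xi_\tau=\nabla u_\tau^m-\chi u_\tau\nabla v_\tau\rightharpoonup j\qquad\text{in }L^2(Q).$$
Let $\varphi$ be a test function supported in $Q$. Since $u_\tau(t-\tau)=(I+\tau\xi_\tau(t))_\#u_\tau(t)$, Taylor's formula gives
$$\iint\frac{\varphi(t+\tau)-\varphi(t)}\tau\,u_\tau=\iint\varphi(t)\,\frac{u_\tau(t-\tau)-u_\tau(t)}\tau=\iint\nabla\varphi\cdot\xi_\tau\,u_\tau+O\Big(\tau\iint_Q|\xi_\tau|^2u_\tau\Big).$$
The error is $O(\tau)$ by (12). Hence $u$ satisfies (IV).

Finally, $u(t)$ is regular for a.e. $t$, because $\zeta=\nabla u^m/u$ satisfies
$$|\zeta|^2u=4u^{m-1}|\nabla u^{m/2}|^2\in L^1(Q).$$
Also $\nabla v$ is bounded on $Q$. So (T2) applies to $u$ on every $J$, with $\xi=\zeta-\chi\nabla v=j/u$. In particular, $u\in AC^2_{\rm loc}((0,\infty);\mathcal P_2)$.

## 6. Uniqueness

Let $u$ and $\bar u$ be two limits from §5 with the same $u_0$. They may come from different starting measures, minimizers and subsequences. At time $t>0$, let $S$ be the optimal map from $u$ to $\bar u$. Put $\ell(x)=|S(x)-x|$, so that $W^2:=W^2(u,\bar u)=\int\ell^2u$.

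Apply (T1) for $F$ from $u$ to $\bar u$ and from $\bar u$ to $u$. Adding the two inequalities gives
$$\int(S-I)\cdot(\zeta-\bar\zeta\circ S)\,u\le0 .$$
Therefore (T2c) gives, for a.e. $t$,
$$\frac12\frac d{dt}W^2\le\chi\iint\ell(x)\,\big|\nabla B(x-y)-\nabla B(S(x)-S(y))\big|\,u(x)u(y)\,dx\,dy. \tag{16}$$

For $0<|z|\le|z'|$, the bounds (2) imply
$$|\nabla B(z)-\nabla B(z')|\le C\min\{|z|^{1-d},\ |z-z'|\,|z|^{-d}\}.$$
Indeed, the second bound follows from the mean value theorem if $|z-z'|\le|z|/2$, and from the first bound otherwise.

Let $0<\varepsilon\le1/e$. Put $k_1(z)=|z|^{1-d}1_{\{|z|<\varepsilon\}}$ and $k_2(z)=|z|^{-d}1_{\{|z|\ge\varepsilon\}}$. The factor multiplying $u(x)u(y)$ in (16) is then at most
$$C\sum_{z\in\{x-y,\ S(x)-S(y)\}}\Big[\ell(x)\,k_1(z)+\big(\ell(x)^2+\ell(y)^2\big)k_2(z)\Big].$$
We have $\int k_i(S(x)-S(y))u(y)\,dy=(k_i*\bar u)(S(x))$. For $\rho=u(t)$ or $\bar u(t)$, the bounds $\|\rho\|_\infty\le Cb(t)$ and $M\le Cb(t)$ give
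$$k_1*\rho\le Cb(t)\,\varepsilon,\qquad k_2*\rho\le Cb(t)\log(1/\varepsilon).$$
Using the symmetry in $x,y$ and $\varepsilon\int\ell u\le W^2+M\varepsilon^2$, we get
$$\frac d{dt}W^2\le Cb(t)\log(1/\varepsilon)\,(W^2+\varepsilon^2).$$

The function $W$ is continuous at $t=0$, and $b$ is integrable near $0$ because $\beta<1$. By Gronwall's lemma,
$$W^2(t)\le\big(W^2(s)+\varepsilon^2\big)\,\varepsilon^{-C\int_s^tb}\qquad(0\le s\le t).$$
If $W(s)=0$ and $C\int_s^tb\le1$, letting $\varepsilon\to0$ gives $W(t)=0$. Finitely many such intervals cover any bounded time interval, so $u=\bar u$.

All subsequential limits therefore coincide. Hence the convergences of §5.3 hold for the whole family as $\tau\to0$, and the limit does not depend on the starting measures $u^0_\tau\to u_0$. This proves **(III)**, **(IV)**, and all of (II) except the continuity of $u$ in $L^p$ and of $v$ in $W^{2,p}_{\rm loc}$. Theorem 2 with $u^0_\tau=u_0$ proves **(VI)**.

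## 7. Continuity and the energy identity

By (T2b), $F(u(t))$ is locally absolutely continuous on $(0,\infty)$, with
$$\frac d{dt}F(u)=-\int\zeta\cdot j. \tag{17}$$

**Continuity.** By (17), $\|u(t)\|_m$ is continuous for $t>0$. Since $u$ is weakly continuous in $L^m$, it is strongly continuous in $L^m$. Scheffé's lemma gives continuity in $L^1$, and the $L^\infty$ bound gives continuity in every $L^p$ with $p<\infty$.

By (3), $\nabla v$ is continuous in $L^\infty$, and $D^2v$ is continuous in $L^p$ for $1<p<\infty$. Finally, $v=G_1*u+H_1*u$ is continuous in $L^p_{\rm loc}$, because $G_1\in L^1$, $H_1$ is Lipschitz and $u$ is $W$-continuous. This completes **(II)**.

**The identity for positive times.** We have $j\in L^1(J\times\mathbb R^d)$, and $u$ has bounded second moments on $J$. By cutoff and mollification, (IV) therefore gives
$$\int\psi\,(u(t)-u(s))=-\int_s^t\!\!\int\nabla\psi\cdot j\qquad(0<s<t)$$
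for every Lipschitz $\psi\in C^1(\mathbb R^d)$. Take $\psi=\frac12(v(s)+v(t))$. By the symmetry of $B$, the left side equals $\mathcal B(u(t))-\mathcal B(u(s))$.

Sum this identity over a partition of $[t_1,t_2]\subset(0,\infty)$ and let the mesh tend to zero. Since $\nabla v$ is uniformly continuous from $[t_1,t_2]$ to $L^\infty$,
$$\mathcal B(u(t_2))-\mathcal B(u(t_1))=-\int_{t_1}^{t_2}\!\!\int\nabla v\cdot j .$$
Together with (17), this shows that $E(u(t))$ is locally absolutely continuous on $(0,\infty)$, with
$$\frac d{dt}E(u)=-\int(\zeta-\chi\nabla v)\cdot j=-\int\Big|\frac ju\Big|^2u .$$
This is (V) for $t_1>0$.

**The identity at time zero.** By §6 we may construct $u$ from $u^0_\tau=u_0$. The energy does not increase along a JKO sequence, so $E(u_\tau(t))\le E(u_0)$. Lemma 3 then gives $E(u(t))\le E(u_0)$. It also gives $\liminf_{t\to0}E(u(t))\ge E(u_0)$.

Hence $E(u(t))\to E(u_0)$ as $t\to0$, whether or not $E(u_0)$ is finite. Letting $t_1\to0$ and using monotone convergence proves **(V)** for $t_1=0$. The proof of Theorem 1 is complete. ∎

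## References

[AB] D. G. Aronson, Ph. Bénilan, *Régularité des solutions de l'équation des milieux poreux dans $\mathbb R^N$*, C. R. Acad. Sci. Paris 288 (1979).

[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

[BLZ] S. Bian, J.-G. Liu, C. Zou, *Ultra-contractivity for Keller–Segel model with diffusion exponent $m>1-2/d$*, Kinet. Relat. Models 7 (2014).

[C] F. Coudreuse, *An Aronson–Bénilan / Li–Yau estimate in the JKO scheme in small dimension*, arXiv:2604.04169.

[CLM] J. A. Carrillo, S. Lisini, E. Mainini, *Uniqueness for Keller–Segel-type chemotaxis models*, Discrete Contin. Dyn. Syst. 34 (2014).

[CS] J. A. Carrillo, F. Santambrogio, *$L^\infty$ estimates for the JKO scheme in parabolic-elliptic Keller–Segel systems*, arXiv:1709.04201.

[DS] S. Di Marino, F. Santambrogio, *JKO estimates in linear and non-linear Fokker–Planck equations, and Keller–Segel: $L^p$ and Sobolev bounds*, arXiv:1911.10999.

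[E] C. Elbar, *Sobolev estimates for the Keller–Segel system and applications to the JKO scheme*, arXiv:2410.15095.

[EFS] C. Elbar, A. Fernández-Jiménez, F. Santambrogio, *A Li–Yau and Aronson–Bénilan approach for the Keller–Segel system with critical exponent*, arXiv:2512.17772.

[H] M. Hauray, *Wasserstein distances for vortices approximation of Euler-type equations*, Math. Models Methods Appl. Sci. 19 (2009).

[JKO] R. Jordan, D. Kinderlehrer, F. Otto, *The variational formulation of the Fokker–Planck equation*, SIAM J. Math. Anal. 29 (1998).

[L] G. Loeper, *Uniqueness of the solution to the Vlasov–Poisson system with bounded density*, J. Math. Pures Appl. 86 (2006).

[LM] S. Lisini, E. Mainini, *Smoothing effect and uniqueness for aggregation diffusion models*, arXiv:2608.23734.

[Mc] R. J. McCann, *A convexity principle for interacting gases*, Adv. Math. 128 (1997).

[MMS] D. Matthes, R. J. McCann, G. Savaré, *A family of nonlinear fourth order equations of gradient flow type*, Comm. Partial Differential Equations 34 (2009).

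[N] J. Nash, *Continuity of solutions of parabolic and elliptic equations*, Amer. J. Math. 80 (1958).

[Y] V. I. Yudovich, *Non-stationary flows of an ideal incompressible fluid*, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963).
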